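\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TM}{\mathsf{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}

\title{Feedback capacity is uncomputable for channels with memory and quantum outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback capacity of a classical channel whose memory is reset every $n$ uses is a maximum of directed information, and an extension of the Blahut-Arimoto algorithm computes it. We ask what happens when the output letters are quantum states and the feedback link is a noiseless quantum channel. For $n=1$ the capacity has a single-letter formula. We prove that for $n=2$ no algorithm approximates it within any additive constant. For general $n$ and any $K$, it is undecidable whether the capacity is at least $K$ or at most $1/K$. The inputs and the memory of our channels are classical, and the outputs are products of the qubit states $\ket0,\ket1,\ket+,\ket-$. Both results extend to indecomposable finite-state channels, and approximation within a constant factor remains impossible with a binary input and a one-qubit output. Hence no computable quantum version of directed information gives the feedback capacity. The main idea is to use the message as a key that hides the questions of a nonlocal game from the receiver, although every question passes through his hands.
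\end{abstract}

\begin{IEEEkeywords}
Blahut-Arimoto algorithm, Channels with memory, Directed information, Finite-state channels, Nonlocal games, Quantum feedback, Uncomputability.
\end{IEEEkeywords}

\section{Introduction}
Shannon's formula $C=\max_{p(x)}I(X;Y)$ \cite{Shannon} turns the capacity of a memoryless channel into a finite optimization problem, which the algorithm of Blahut \cite{Blahut} and Arimoto \cite{Arimoto} solves. With memory and feedback, the role of this formula is taken by
\begin{align}
C_n=\frac1n\max_{r(x^n\|y^{n-1})}I(X^n\to Y^n),\label{Cn}
\end{align}
where $I(X^n\to Y^n)$ is Massey's directed information \cite{Massey,TM,PWG}. If the memory is reset every $n$ uses, $C_n$ is exactly the feedback capacity \cite{Kramer}. Naiss and Permuter \cite{NP} extended the Blahut-Arimoto algorithm to (\ref{Cn}), with lower bounds $I_L$ and upper bounds $I_U$ that certify the accuracy. The survey \cite{Survey} describes the methods that followed.

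The algorithm has also been extended to memoryless quantum channels. It computes the Holevo capacity of a channel with classical inputs \cite{Nagaoka,LiCai} and the entanglement-assisted capacity of a general channel \cite{RISB}. Bowen \cite{Bowen} showed that the capacity of a memoryless channel with noiseless quantum feedback equals its entanglement-assisted capacity, which has a single-letter formula \cite{BSST}. So quantum feedback is one of the few settings in which every memoryless quantum channel has a capacity that we can compute. Quantum channels with memory were studied without feedback in \cite{BM,KW}, and Skeen \cite{Skeen} used a quantum directed information for channels with classical feedback.

In this paper we ask whether the two extensions can be combined. Is there an algorithm for the feedback capacity of a channel that has both memory and quantum outputs? We show that there is none, even if the memory lasts for one step. Lower bounds that converge to the capacity still exist. What fails is the upper bound $I_U$: every computable sequence of upper bounds is too large by an arbitrary factor on some channel.

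Several uncomputability results for capacities are known. Elkouss and P\'erez-Garc\'ia \cite{EPG} let a finite-state channel run a probabilistic automaton for an unbounded time. For classical finite-state channels with feedback, \cite{GBSP} treats computability as a function of real parameters, and \cite{Majumdar} treats an exact threshold problem. None of these applies to classical channels with rational parameters and bounded blocks, whose capacity (\ref{Cn}) can be computed to any accuracy. For memoryless quantum channels, Xiao \cite{Xiao} recently proved that the unassisted quantum capacity is uncomputable, and \cite{BMZ,DM} prove undecidability for one-shot zero-error capacities with entanglement. Our result concerns a Shannon capacity that is computable both when the memory is removed and when the outputs are made orthogonal.

Our source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} on nonlocal games. Games have been embedded in multiple-access channels, where the two senders are the players \cite{LALS}. Entanglement is also known to increase capacity when the sender privately observes a channel state \cite{YJ}. Neither mechanism is available here. There is one sender, she learns only what the receiver tells her, and he may send her any quantum system. Apart from knowing the message, she can do nothing that he could not do himself.

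We therefore use the message to separate them. The channel encodes a question in a basis determined by the sender's earlier inputs, and later checks that she has read it. This device is adapted from uncloneable encryption \cite{Gottesman} and monogamy-of-entanglement games \cite{TFKW}. Unlike in those settings, the key is not secret by assumption: the terminals choose it together, and the receiver may hold arbitrary quantum information about it. We show that he can learn the question only to the extent that the key carries no new information. A chain of such games then separates a channel with many useful layers from a channel with only one.

Section \ref{secPre} gives the model and the results we quote. Section \ref{secDes} states the theorems and describes the channel, and Section \ref{secDer} bounds its capacity. Section \ref{secCases} derives the special cases. Appendix \ref{appLock} turns a game into the form that the channel uses, and Appendix \ref{appPos} proves the positive results.

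\section{Preliminaries}\label{secPre}
Logarithms are to base 2, all quantum systems are finite dimensional, and $H$, $I$ and $D(\cdot\|\cdot)$ denote von Neumann entropy, mutual information and relative entropy. We write $\mathbf 1$ for the identity operator.

\subsection{Block channels with quantum feedback}
A \emph{block channel} of length $n$ consists of finite alphabets $\mathcal X,\mathcal Y$, a causally conditioned probability mass function (PMF)
\[
p(y^n\|x^n)=\prod_{i=1}^np(y_i|x^i,y^{i-1})
\]
with rational values, and a state $\ket{\phi_y}$ for each $y\in\mathcal Y$. Each $\ket{\phi_y}$ is a product of a fixed number of qubits in the states $\ket0,\ket1,\ket+,\ket-$. At use $i$ the sender inputs $x_i$, the channel draws $y_i$ and keeps it, and the receiver obtains $\ket{\phi_{y_i}}$. After $n$ uses the channel starts afresh. Orthonormal states $\ket{\phi_y}$ give a classical channel.

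In a code with \emph{quantum feedback}, both terminals have quantum memories. Before each use, the receiver applies an operation to everything he holds and sends a system of any size to the sender. She applies an instrument that depends on the uniform message $M$, and its outcome is the next input. At the end the receiver measures to estimate $M$. This model includes shared entanglement, and by teleportation it is equivalent to classical feedback with shared entanglement. The capacity $C$ is the supremum of the rates, in bits per use, that are achievable with vanishing error probability. By Fano's inequality and the Holevo bound, a bound on $I(M;B)$ per use, where $B$ is the receiver's final system, is a bound on $C$.

\subsection{Nonlocal games}
In a game, two players who may share entanglement but cannot communicate receive questions $u_1,u_2$ and give answers $b_1,b_2$, which are accepted or rejected. The \emph{value} is the supremum of the acceptance probability. In a \emph{projection game}, the questions and the first player's answer determine at most one accepted answer of the second player. We use two theorems.

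\begin{itemize}
\item[(G1)] \cite[Sec.~12]{JNVWY} From a Turing machine $\TM$ one can compute a game whose questions are functions of a uniform string $r\in\{0,1\}^\ell$. If $\TM$ does not halt, the value is at most $1/2$. If $\TM$ halts, there is a perfect strategy that is projective, consistent and commuting. That is, it uses a state $\psi\in\mathcal H\otimes\mathcal H$ and projective measurements $P^{1,u_1},P^{2,u_2}$ on $\mathcal H$, each of its projectors $P$ satisfies $(P\otimes\mathbf 1)\psi=(\mathbf 1\otimes P)\psi$, and $P^{1,u_1}$ commutes with $P^{2,u_2}$ whenever $(u_1,u_2)$ has positive probability.
\item[(G2)] \cite[Thm.~1]{DSV} There are universal constants $c_1,c_2>0$ such that, if a projection game has value $\omega$, its $j$-fold parallel repetition has value at most $(1-c_1(1-\omega)^{c_2})^{j/2}$.
\end{itemize}

\subsection{Entropy inequalities}
\begin{itemize}
\item[(E1)] \emph{Hashing} \cite{Renner,KRS}. Suppose a classical $V$ can be guessed from a quantum system $D$ with probability at most $\omega$. Let $h$ be an independent two-universal hash function with $k$ output bits. Then $(h(V),h,D)$ is within trace distance $\sqrt{2^k\omega}$ of the state in which $h(V)$ is replaced by an independent uniform string.
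\item[(E2)] \emph{Recovery} \cite{FR}. For every state $\rho_{MRB}$ there is a quantum channel from $B$ to $MB$ that maps $\rho_{RB}$ to a state within trace distance $\sqrt{I(M;R|B)}$ of $\rho_{MRB}$.
\item[(E3)] \emph{Frenkel's formula} \cite{Frenkel}, in the form of \cite{HT}. For states $\rho,\tau$,
\[
(\ln2)\,D(\rho\|\tau)=\int_1^\infty\Big(\frac{\Tr(\rho-\xi\tau)_+}{\xi}+\frac{\Tr(\tau-\xi\rho)_+}{\xi^2}\Big)d\xi .
\]
\end{itemize}

\section{Description of the results and the channel}\label{secDes}
\subsection{Main results}
\begin{theorem}\label{thMain}
Given a Turing machine $\TM$ and an integer $K\ge2$, one can compute each of the following.
\begin{itemize}
\item[(a)] A block channel of length $2$ and a rational $\theta$ such that $C\ge\theta+K$ if $\TM$ halts, and $C\le\theta$ otherwise.
\item[(b)] A block channel such that $C\ge K$ if $\TM$ halts, and $C\le1/K$ otherwise.
\item[(c)] A block channel with a binary input and a one-qubit output, and a rational $\theta>0$, such that $C\ge K\theta$ if $\TM$ halts, and $C\le\theta$ otherwise.
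\end{itemize}
Parts (a) and (b) also hold for time-invariant finite-state channels with classical input and state that forget their initial state after finitely many uses, and in (a) after one use. The bounds then hold for every initial state.
\end{theorem}

The next theorem shows which parts of the classical theory survive.

\begin{theorem}\label{thPos}
(a) If the states $\ket{\phi_y}$ are orthonormal, the capacity with quantum feedback is $C_n$, so the algorithm of \cite{NP} computes it. (b) Given any block channel, one can compute a nondecreasing sequence that converges to $C$.
\end{theorem}

\subsection{Locks}
A family of operators $(T_z)_{z\in\mathcal Z}$ is a \emph{$\lambda$-sparse test} if
\[
0\le T_z\le\mathbf 1,\qquad \frac1{|\mathcal Z|}\sum_zT_z\le\frac{\mathbf 1}{\lambda}.
\]
Such a test accepts a uniform $Z$ that is independent of the measured system with probability at most $1/\lambda$.

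We use the game only through the following object, which we call a \emph{lock}. It is a function $f(z,a,e)\in\{0,1\}^N$ of a challenge $z\in\{0,1\}^m$, a response $a$ from a finite set, and a seed $e$ drawn uniformly from a finite set.

\begin{lemma}\label{lemLock}
From $\TM$ one can compute an integer $\gamma\ge1$, and from $\TM$ and any $k\ge1$ a lock with $N=\gamma k$, with the following properties.
\begin{itemize}
\item[(a)] If $\TM$ halts, there is a shared state with which the sender, given any $z$ and any $d\in\{0,1\}^k$, can produce a response $a$ such that the receiver recovers $d$ with certainty from $e$, $f(z,a,e)$ and his half of the state.
\item[(b)] Suppose $\TM$ does not halt. Let $\tau_{z,a}\ge0$ satisfy $\sum_a\tau_{z,a}\le2^{-m}\sigma$ for all $z$. Let $t\le k$, and for each $e$ let $(F_{e,o})_{o\in\{0,1\}^N}$ be a $2^t$-sparse test. Then
\[
\E_e\sum_{z,a}\Tr\big(\tau_{z,a}F_{e,f(z,a,e)}\big)\le3\cdot2^{-t}\Tr\sigma .
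\]
\end{itemize}
\end{lemma}
The proof is in Appendix \ref{appLock}. Part (b) says that the output of the lock looks random to a receiver who does not know the challenge.

To deliver a challenge under a key from a finite set $\cS$, we use $|\cS|$ cells of $m$ qubits each. For $s\in\cS$ and $w\in(\{0,1\}^m)^{\cS}$, let $\ket w_s$ be the product state in which cell $s$ holds $w_s$ in the Hadamard basis and every other cell $s'$ holds $w_{s'}$ in the computational basis. For fixed $s$ these states form a real orthonormal basis, which we call \emph{basis $s$}. The challenge is $w_s$.

For a key set $\cS$ and a rational $\eps\in(0,1)$, define
\begin{align}
\alpha=\lceil72|\cS|/\eps\rceil^{-1},\quad \Gamma=|\cS|^2\alpha^{-4},\quad J=|\cS|\alpha^{-2},\quad t=\lceil\log(3\Gamma^J\alpha^{-2})\rceil,\label{par1}\\
k(\cS,\eps)=\lceil2(t+3)/\eps\rceil,\qquad \eta(\cS,\eps)=\alpha^4.\label{par2}
\end{align}

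\subsection{The channel}
Fix an integer $L\ge1$ and a rational $\theta_0>0$, and put $\eps=1/(4L\gamma)$. A \emph{session} lasts $L+1$ uses, numbered $0,\dots,L$. Its alphabets are defined recursively. The input $X_0$ is a string of $N_0=1/\eps$ bits. For $j=1,\dots,L$, let $\cS_j$ be the set of possible sequences $X_0^{j-1}$, and let $f_j$ be the lock with $k_j=k(\cS_j,\eps)$ and $N_j=\gamma k_j$. The input $X_j=(\hat W_j,A_j)$ consists of a string for the cells of this lock and a response. Note that $N_j\ge1/\eps$ for all $j$.

Let $\eta=\min_j\eta(\cS_j,\eps)$. Choose an integer $\nu\ge1$ so large that $\delta=\theta_0(L+1)/\nu$ satisfies
\begin{align}
\delta(L+1)\le\eta.\label{delta}
\end{align}
A session runs as follows.
\begin{itemize}
\item[(a)] At use $j-1$, for $j=1,\dots,L$, the channel draws a uniform $W_j$ and outputs $\ket{W_j}_s$ with key $s=X_0^{j-1}$. We say that \emph{check $j$ passes} if the next input has $\hat W_j=W_j$.
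\item[(b)] At use $L$ the channel draws independent seeds $E_1,\dots,E_L$. It sets $O_0=X_0$, with a constant seed $E_0$. For $j\ge1$ and $s=X_0^{j-1}$, it sets $O_j=f_j((W_j)_s,A_j,E_j)$ if checks $1,\dots,j$ all pass. Otherwise $O_j$ is a fresh uniform string of $N_j$ bits.
\item[(c)] The output at use $L$ is a \emph{report} $\Omega$, written in the computational basis. For each $j\in\{0,\dots,L\}$ it equals $(j,E_j,O_j)$ with probability $\delta/N_j$. With the remaining probability it is an erasure.
\end{itemize}
The channel $\mathcal W(\TM,L,\theta_0)$ runs $\nu$ independent sessions in parallel. After padding the alphabets to a common size, it is a block channel of length $L+1$, computable from $\TM$, $L$ and $\theta_0$.

\section{Derivation of the capacity bounds}\label{secDer}
We bound the capacity of $\mathcal W(\TM,L,\theta_0)$ in four steps. Lemma \ref{lemSparse} relates sparse tests to entropy. Lemma \ref{lemKey}, the main step, shows that the output of a lock is predictable only as often as its key can be guessed. Lemma \ref{lemSession} sums this over the layers of a session, and Theorem \ref{thGap} passes to codes.

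For a classical $Z$ and a quantum system $D$ in the state $\sum_z\ket z\bra z\otimes\rho_z$, let
\[
p_\lambda(Z|D)=\max\Big\{\sum_z\Tr\rho_zT_z:\ (T_z)\text{ is $\lambda$-sparse}\Big\}.
\]
This number lies in $[0,1]$ and is nonincreasing in $\lambda$.

\begin{lemma}\label{lemSparse}
(a) There are $\Delta_z\ge0$ and $\sigma\ge0$ such that
\[
\rho_z\le\Delta_z+\sigma/|\mathcal Z|,\qquad\sum_z\Tr\Delta_z\le p_\lambda(Z|D),\qquad\Tr\sigma\le\lambda .
\]
(b) If $\mathcal Z=\{0,1\}^N$ and $0\le t\le N$, then $N-H(Z|D)\le Np_{2^t}(Z|D)+t+3$.
\end{lemma}
\begin{IEEEproof}
The semidefinite program defining $p_\lambda$ is strictly feasible. Its dual minimizes $\sum_z\Tr\Delta_z+\Tr\sigma/\lambda$ over $\Delta_z,\sigma\ge0$ with $\rho_z\le\Delta_z+\sigma/|\mathcal Z|$. Strong duality gives (a).

For (b), take $\lambda=2^t$ and a state $\sigma'$ with $\sigma\le2^t\sigma'$. Put $\tau=2^{-N}\mathbf 1_Z\otimes(\sigma'+\rho_D)/2$. Then $\Tr(\rho-\xi\tau)_+\le p_{2^t}(Z|D)$ for $\xi\ge2^{t+1}$. Since $\rho_z\le\rho_D$, this trace vanishes for $\xi\ge2^{N+1}$. Both traces in (E3) are always at most $1$, so
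\[
N-H(Z|D)\le D(\rho\|\tau)\le t+1+(N-t)p_{2^t}(Z|D)+1/\ln2 .
\]
\end{IEEEproof}

Instead of emitting $\ket W_s$ for a uniform $W$, the channel can emit half of a maximally entangled state and later measure the other half, the \emph{reference} $R$, in basis $s$. The next lemma treats one lock in this picture.

Consider any state of classical registers $M$, $S\in\cS\cup\{\perp\}$, $\hat W$, $A$ and quantum systems $R$, $B$, where $R$ consists of $|\cS|$ cells. Draw an independent seed $E$. If $S=s\ne\perp$, measure $R$ in basis $s$, and if the result is $\hat W$, set $O=f(\hat W_s,A,E)$. In all other cases let $O$ be a fresh uniform string. Let $G$ be the largest probability of the event $\hat S=S\ne\perp$, over measurements on $RB$ with outcome $\hat S$, performed on the original state.

\begin{lemma}\label{lemKey}
Suppose $\TM$ does not halt, the lock has $k=k(\cS,\eps)$, and $I(M;R|B)\le\eta(\cS,\eps)$. Then
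\[
1-\frac{H(O|EMB)}{N}\le G+\eps .
\]
\end{lemma}
Note that the entropy is conditioned on $M$, whereas the guess of $S$ does not use $M$.

\begin{IEEEproof}
We use the parameters (\ref{par1}). Let $\psi$ purify the whole state. Let $H^s_z$ be the projector onto the value $z$ of cell $s$ in the Hadamard basis, and let $Z^s$ be the result of this measurement. It is defined for each $s$, whatever the value of $S$.

\emph{Step 1: tests that do not use $M$.} The adjoint of the channel in (E2) is positive and unital, so it maps $\lambda$-sparse tests on $MB$ to $\lambda$-sparse tests on $B$. Hence for all $s$ and $\lambda$,
\begin{align}
p_\lambda(Z^s|MB)\le p_\lambda(Z^s|B)+\alpha^2.\label{rec}
\end{align}
The sum $\sum_sp_{\Gamma^i}(Z^s|B)$ is nonincreasing in $i$ and lies in $[0,|\cS|]$. So for some $0\le i<J$ it drops by at most $|\cS|/J=\alpha^2$ from $i$ to $i+1$. Put $\lambda=\Gamma^i$ and $p_s=p_{\lambda\Gamma}(Z^s|B)$. With (\ref{rec}) we obtain, for every $s$,
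\begin{align}
p_\lambda(Z^s|MB)\le p_s+2\alpha^2.\label{plateau}
\end{align}
Choose a $\lambda\Gamma$-sparse test $(T_{s,z})_z$ on $B$ that attains $p_s$, and put $T_s=\sum_zH^s_z\otimes T_{s,z}$. This operator acts on $RB$ only, and $\langle\psi,T_s\psi\rangle=p_s$.

\emph{Step 2: splitting $\psi$.} Fix $s$. Let $\rho_z$ be the marginal of $H^s_z\psi$ on $MB$, and take $\Delta_z,\sigma$ from Lemma \ref{lemSparse}(a) for $p_\lambda(Z^s|MB)$. In the manner of \cite{DR}, put $\sigma_0=2^{-m}\sigma$ and
\[
\psi_1=\sum_zH^s_z\otimes\sigma_0(\Delta_z+\sigma_0)^{-1}\psi,\qquad
\psi_2=\sum_zH^s_z\otimes\Delta_z(\Delta_z+\sigma_0)^{-1}\psi,
\]
with inverses taken on the support. Since $\rho_z\le\Delta_z+\sigma_0$, we have $\psi=\psi_1+\psi_2$. The marginal of $H^s_z\psi_1$ on $MB$ is at most $\sigma_0(\Delta_z+\sigma_0)^{-1}\sigma_0\le\sigma_0$. Likewise, that of $H^s_z\psi_2$ is at most $\Delta_z$. By sparsity and (\ref{plateau}),
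\[
\|T_s^{1/2}\psi_1\|^2\le\frac{\Tr\sigma}{\lambda\Gamma}\le\alpha^4,\qquad\|\psi_2\|^2\le p_s+2\alpha^2 .
\]
Thus $\|T_s^{1/2}\psi_2\|\ge\sqrt{p_s}-\alpha^2$, which implies $\|T_s^{1/2}\psi_2\|^2\ge p_s-2\alpha^2$ and then $\|(\mathbf 1-T_s)^{1/2}\psi_2\|\le2\alpha$. Since $\psi_2-T_s\psi=(\mathbf 1-T_s)\psi_2-T_s\psi_1$,
\begin{align}
\|\psi_2-T_s\psi\|\le3\alpha.\label{split}
\end{align}

\emph{Step 3: using the lock.} Take an optimal test for $p_{2^t}(O|EMB)$. As $E$ is classical, we may take it to consist of a $2^t$-sparse test $(F_{e,o})_o$ on $MB$ for each $e$. Write $[\,\cdot\,]$ for the projector onto given values of the classical registers, and put
\begin{align*}
P_s&=\sum_w[S=s,\hat W=w]\otimes(\ket w\bra w)_s,\\
\Pi_s&=\sum_{w,a}[S=s,\hat W=w,A=a]\otimes(\ket w\bra w)_s\otimes\E_eF_{e,f(w_s,a,e)} .
\end{align*}
Then $0\le\Pi_s\le P_s$. The number $\langle\psi,\Pi_s\psi\rangle$ is the probability that $S=s$, the measurement of $R$ returns $\hat W$, and the test accepts. On the remaining event $O$ is fresh and uniform, so
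\begin{align}
p_{2^t}(O|EMB)\le\sum_s\langle\psi,\Pi_s\psi\rangle+2^{-t}.\label{accept}
\end{align}
Let $\tau_{z,a}$ be the marginal of $[A=a]H^s_z\psi_1$ on $MB$. By Step 2, $\sum_a\tau_{z,a}\le2^{-m}\sigma$. Also,
\[
\Pi_s\le\sum_{z,a}[A=a]\otimes H^s_z\otimes\E_eF_{e,f(z,a,e)}.
\]
Lemma \ref{lemLock}(b) therefore gives $\langle\psi_1,\Pi_s\psi_1\rangle\le3\cdot2^{-t}\Gamma^J\le\alpha^2$. Writing $\psi=\psi_1+(\psi_2-T_s\psi)+T_s\psi$ and using (\ref{split}), we obtain
\begin{align}
\|\Pi_s^{1/2}\psi\|\le4\alpha+\|P_sT_s\psi\|.\label{amp}
\end{align}

\emph{Step 4: guessing the key.} The projector $P_s$ commutes with $T_s$. For $s'\ne s$, basis $s$ uses the computational basis in cell $s'$, so $H^{s'}_z$ has expectation $2^{-m}$ in every state $\ket w_s$. The terms of $P_s$ with different $w$ are orthogonal on $\hat W$, and hence
\[
P_sT_{s'}P_s=P_s\,2^{-m}\sum_zT_{s',z}\le P_s/\Gamma .
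\]
Since $T_{s'}^2\le T_{s'}$, it follows that $\|P_sT_{s'}\|\le\Gamma^{-1/2}$.

Identify $\cS$ with $\{1,\dots,|\cS|\}$. Define $\Lambda_1=\mathbf 1$, $\Lambda_{s+1}=(\mathbf 1-T_s)\Lambda_s$ and $V_s=T_s\Lambda_s$. From $T_s^2+(\mathbf 1-T_s)^2\le\mathbf 1$ we get $V_s^\dagger V_s\le\Lambda_s^\dagger\Lambda_s-\Lambda_{s+1}^\dagger\Lambda_{s+1}$, so $\sum_sV_s^\dagger V_s\le\mathbf 1$. The $V_s$ are thus Kraus operators of part of a measurement on $RB$. The numbers $g_s=\|[S=s]V_s\psi\|$ therefore satisfy $\sum_sg_s^2\le G$. Moreover,
\[
\|P_s\Lambda_s-P_s\|=\Big\|\sum_{s'<s}P_sT_{s'}\Lambda_{s'}\Big\|\le|\cS|\Gamma^{-1/2}\le\alpha .
\]
As $P_sV_s=T_sP_s\Lambda_s$, this gives $\|P_sT_s\psi\|\le\|P_sV_s\psi\|+\alpha\le g_s+\alpha$. Substituting in (\ref{amp}) and (\ref{accept}),
\[
p_{2^t}(O|EMB)\le\sum_s(g_s+5\alpha)^2+\alpha\le G+36|\cS|\alpha\le G+\eps/2 .
\]
Lemma \ref{lemSparse}(b) and $(t+3)/N\le\eps/2$ complete the proof.
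\end{IEEEproof}

We now close a whole session. The next lemma makes no assumption on how the state was produced, which lets us apply it in the middle of an arbitrary code.

\begin{lemma}\label{lemSession}
Suppose $\TM$ does not halt. Take any state of classical registers $M,X_0,\dots,X_L$ and quantum systems $R=R_1\cdots R_L$ and $B$. Obtain each $W_j$ by measuring $R_j$ in basis $X_0^{j-1}$, and form the report $\Omega$. Then
\[
I(M;B\Omega)\le I(M;BR)+\delta\Big(1+\frac1{2\gamma}\Big).
\]
\end{lemma}
\begin{IEEEproof}
Put $\iota=I(M;R|B)$. We must show that $I(M;\Omega|B)\le\iota+\delta(1+2L\eps)$. The choice of the reported layer and the seeds are independent of $(M,B)$, so
\begin{align}
I(M;\Omega|B)=\sum_{j=0}^L\frac{\delta}{N_j}I(M;O_j|E_jB).\label{layers}
\end{align}
This is at most $\delta(L+1)\le\eta$ by (\ref{delta}). We may therefore assume $\iota\le\eta$.

Let $B_j=BR_{j+1}\cdots R_L$, and let $\rho^{(j)}$ be the state after only $R_1,\dots,R_j$ have been measured. These measurements do not change the marginal on $MB_j$. In $\rho^{(j)}$ the pair $(E_j,O_j)$ is defined, and we put
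\[
h_j=\frac{H(O_j|E_jB_j)}{N_j},\qquad h'_j=\frac{H(O_j|E_jMB_j)}{N_j}.
\]
Both lie in $[0,1]$. By the chain rule and strong subadditivity,
\begin{align}
I(M;O_j|E_jB)\le I(M;R_{j+1}\cdots R_L|B)+I(M;O_j|E_jB_j)\le\iota+N_j(h_j-h_j').\label{addR}
\end{align}

Fix $j\ge1$. In $\rho^{(j-1)}$, let $S_j=X_0^{j-1}$ if checks $1,\dots,j-1$ pass, and $S_j=\perp$ otherwise. Let $G_j$ be the largest probability of $\hat S=S_j\ne\perp$ over measurements on $B_{j-1}=R_jB_j$. The chain rule gives $I(M;R_j|B_j)\le\iota\le\eta$. So Lemma \ref{lemKey}, applied to $R_j$ and $B_j$, yields
\[
1-h_j'\le G_j+\eps .
\]
When $S_j\ne\perp$, the string $O_{j-1}$ is a function of $S_j$ and $E_{j-1}$. It can thus be guessed from $E_{j-1}B_{j-1}$ with probability at least $G_j$, and Fano's inequality gives
\[
h_{j-1}\le1-G_j+1/N_{j-1}\le1-G_j+\eps .
\]
Together these give $h_{j-1}\le h_j'+2\eps$. Therefore
\[
\sum_{j=0}^L(h_j-h'_j)=h_L-h_0'+\sum_{j=1}^L(h_{j-1}-h'_j)\le1+2L\eps .
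\]
Substitute (\ref{addR}) in (\ref{layers}) and use $\sum_j\delta/N_j\le1$.
\end{IEEEproof}

\begin{theorem}\label{thGap}
The capacity of $\mathcal W(\TM,L,\theta_0)$ satisfies
\[
C\ge\theta_0\Big(1+\frac L\gamma\Big)\ \text{ if $\TM$ halts},\qquad
C\le\theta_0\Big(1+\frac1{2\gamma}\Big)\ \text{ otherwise}.
\]
\end{theorem}
\begin{IEEEproof}
Suppose $\TM$ halts. In each session the sender wishes to convey strings $d_0=X_0$ and $d_j\in\{0,1\}^{k_j}$, $j\ge1$. The receiver returns each state $\ket{W_j}_s$ over the feedback link, together with half of a fresh copy of the state in Lemma \ref{lemLock}(a). The sender knows the key $s$, so she measures in basis $s$ and learns $W_j$. She inputs $\hat W_j=W_j$ and a response that encodes $d_j$. All checks pass, and the receiver obtains $(j,d_j)$ with probability $\delta/N_j$. The sessions thus become uses of a classical memoryless channel. Uniform inputs give mutual information
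\[
\delta+\sum_{j=1}^L\frac{\delta k_j}{N_j}=\delta\Big(1+\frac L\gamma\Big)
\]
per session. There are $\nu$ sessions in $L+1$ uses and $\nu\delta/(L+1)=\theta_0$, so Shannon's theorem gives the lower bound.

Suppose $\TM$ does not halt, and fix a code. Replace each output $\ket{W_j}_s$ by half of a maximally entangled state whose reference $R_j$ stays in the channel. The bases are real, so measuring $R_j$ in basis $s$ reproduces the original channel. This measurement commutes with all operations of the terminals, and we postpone it until the report of its session is due.

Following Bowen \cite{Bowen}, we track a mutual information through the protocol. Let $\Phi$ be the mutual information between $M$ and the joint system consisting of the receiver's memory and all unmeasured references. Initially $\Phi=0$.
\begin{itemize}
\item An operation of the sender, including the production of an input, does not change the state on which $\Phi$ is evaluated.
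\item Creating a maximally entangled pair and handing half of it to the receiver does not change $\Phi$.
\item An operation of the receiver, including the sending of feedback, does not increase $\Phi$.
\item Replacing the references of one session by its report increases $\Phi$ by at most $\delta(1+1/(2\gamma))$. This is Lemma \ref{lemSession}, with $B$ consisting of the receiver's memory and all other unmeasured references.
\end{itemize}
Closing the sessions one at a time, we find that $\Phi$ grows by at most $\nu\delta(1+1/(2\gamma))$ per block. At the end $\Phi$ bounds the receiver's information about $M$, which proves the upper bound.
\end{IEEEproof}

\section{Special cases and consequences}\label{secCases}
The first three subsections prove Theorem \ref{thMain}.

\subsection{Additive and multiplicative gaps}
For (a), take $L=1$ and $\theta_0=2\gamma K$. Theorem \ref{thGap} gives $C\ge\theta_0+2K$ or $C\le\theta_0+K$, so $\theta=\theta_0+K$ works. For (b), take $L=2\gamma K^2$ and $\theta_0=1/(2K)$. Then $C\ge K$ or $C\le3/(4K)$.

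\subsection{Binary input and one-qubit output}
For (c), replace each use of the channel of (b) by two phases. In the first, the sender enters her input one bit at a time, and every output is $\ket0$. In the second, the inputs are ignored, and the output is delivered one qubit at a time.

The new channel clearly simulates the old one. Conversely, the receiver learns nothing during a first phase, so all his feedback for that phase can be sent at its start. During a second phase the sender's inputs have no effect, so her operations can be postponed and his feedback sent at its end. The two channels therefore have the same capacity per block. If their block lengths are $n$ and $n'$, then $\theta=n/(n'K)$ proves (c).

\subsection{Indecomposable finite-state channels}
Start $\nu$ new sessions at every use, rather than once every $L+1$ uses. An input then has one component for each stage $0,\dots,L$, and the output is the product of the outputs of all running sessions. The channel is time invariant. Its state is the classical record of the unfinished sessions, which after $L$ uses no longer depends on the initial state.

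Sessions that began before the first use contribute outputs of bounded total dimension $d$. They can be ignored in the lower bound, and they increase $\Phi$ by at most $2\log d$ in the upper bound. The proof of Theorem \ref{thGap} otherwise applies unchanged, with both bounds multiplied by $L+1$. Dividing $\theta_0$ by $L+1$ in the choices above finishes the proof of Theorem \ref{thMain}.

\subsection{No counterpart of the upper bound $I_U$}
\begin{corollary}
For no constant $\kappa\ge1$ is there an algorithm that, given a block channel, produces a sequence of rational upper bounds $U_i\ge C$ with $\inf_iU_i\le\kappa C+\kappa$.
\end{corollary}
\begin{IEEEproof}
Apply such an algorithm to the channel of Theorem \ref{thMain}(b) with an integer $K>2\kappa$. Then some $U_i$ is smaller than $K$ if and only if $\TM$ does not halt. Running it alongside $\TM$ would decide the halting problem.
\end{IEEEproof}
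In particular, $C$ is not given by any finite combination of maxima and minima of entropies over states whose dimensions are computable from the channel, since such expressions can be evaluated to any accuracy by a finite search.

\section{Conclusions}
For classical block channels, one program (\ref{Cn}) gives the feedback capacity, and quantum feedback does not change it. Once the outputs may be nonorthogonal, one step of classical memory makes the capacity with quantum feedback uncomputable, and longer blocks rule out approximation within any factor. By Theorems \ref{thMain}(a) and \ref{thPos}(b), deciding whether $C$ exceeds a given rational is equivalent to the halting problem, already for $n=2$.

The results have three limits. Our achievability scheme needs quantum feedback, or classical feedback with entanglement, so the case of classical feedback alone remains open. In Theorem \ref{thMain}(b) and (c) the block length depends on $\TM$ and $K$. Finally, we rule out an algorithm for all channels, and do not exhibit a single channel whose capacity is a noncomputable number.

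\appendices
\section{Proof of Lemma \ref{lemLock}}\label{appLock}
Start from the game in (G1). We may assume that every question pair of positive probability has an accepted pair of answers. Otherwise $\TM$ does not halt, and we substitute the game in which one player must guess the other's uniform question bit.

\emph{A projection game.} We use the standard oracularization (see \cite{JNVWY,DSV}). The first player receives $r$, which determines $(u_1,u_2)$, and must name an accepted pair $(b_1,b_2)$. The second receives $(c,u_c)$ for a uniform $c\in\{1,2\}$, and must answer $b_c$.

If $\TM$ halts, the first player measures the commuting $P^{1,u_1}$ and $P^{2,u_2}$, and the second measures $P^{c,u_c}$. By consistency the pair is accepted and the second player's answer is $b_c$, so this strategy is perfect.

Suppose $\TM$ does not halt. Take a projective strategy with state $\psi$ that loses with probability $\eps_c$ given $c$. Let $Q^r_b$ be the first player's projector onto $b_1=b$, and let $Q^{c,u}_b$ be the second player's projectors. Then
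\[
\E\sum_b\|(Q^r_b-Q^{1,u_1}_b)\psi\|^2=2\eps_1 .
\]
If $\tilde r$ is a conditionally independent copy of $r$ given $u_1$, it follows that $\E\sum_b\|(Q^{\tilde r}_b-Q^r_b)\psi\|^2\le8\eps_1$.

In the original game, let the first player sample $\tilde r$ from $u_1$ and measure $Q^{\tilde r}$, and let the second measure $Q^{2,u_2}$. They lose with probability
\[
\E\sum_{(b_1,b_2)\text{ rejected}}\|Q^{\tilde r}_{b_1}Q^{2,u_2}_{b_2}\psi\|^2 .
\]
With $r$ in place of $\tilde r$ this expression is at most $\eps_2$, because the pair named on question $r$ is always accepted. By the triangle inequality,
\[
1/2\le(\sqrt{8\eps_1}+\sqrt{\eps_2})^2\le9(\eps_1+\eps_2).
\]
So the projection game has value at most $35/36$. By (G2) there is a universal integer $g$ such that its $gk$-fold repetition has value at most $2^{-3k}$ for every $k\ge1$.

\emph{The lock.} Put $\gamma=\ell g+1$ and $N'=\ell gk$. In the repeated game, the first question is a uniform $\mathbf r\in\{0,1\}^{N'}$. The second is $(\mathbf c,\mathbf u)$, where $\mathbf c\in\{1,2\}^{gk}$ is uniform and $\mathbf u$ is a function of $(\mathbf r,\mathbf c)$. The challenge is $z=(\mathbf r,\mathbf r')$, where $\mathbf r'$ consists of $N'$ further bits, so $m=2N'$.

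For each $\mathbf c$, fix a prefix code for $\mathbf u$ with lengths $\lceil-\log\Pr(\mathbf u|\mathbf c)\rceil$, which are at most $N'$. Let $q(z,\mathbf c)$ be the codeword of $\mathbf u$, extended to $N'$ bits by the first bits of $\mathbf r'$. Then $q$ and $\mathbf c$ determine $\mathbf u$, and for uniform $z$,
\begin{align}
\Pr(q|\mathbf c)\le2\cdot2^{-N'}.\label{flat}
\end{align}
A response $a$ consists of a string $d\in\{0,1\}^k$ and one answer pair for each repetition. A rejected pair is replaced by a fixed accepted pair for the same questions. Let $\mathbf b(z,a,\mathbf c)$ be the resulting answer required of the second player. The seed is $e=(\mathbf c,h)$, where $h$ is a uniformly random function from the second player's answer set to $\{0,1\}^k$. Define
\[
f(z,a,e)=\big(q(z,\mathbf c),\ d\oplus h(\mathbf b(z,a,\mathbf c))\big).
\]
This string has $N'+k=\gamma k$ bits.

\emph{Part (a).} The sender plays the first player's perfect strategy. The receiver reads his question from $\mathbf c$ and $q$, obtains $\mathbf b$ by the second player's measurement, and removes $h(\mathbf b)$.

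\emph{Part (b).} By scaling, and by adding the missing part to one of the $\tau_{z,a}$, we may assume that $\Tr\sigma=1$ and $\sum_a\tau_{z,a}=2^{-m}\sigma$. The $\tau_{z,a}$ then describe a state in which $z$ is uniform and independent of the quantum system $D$. For each $z$, the decomposition $\sigma=\sum_a2^m\tau_{z,a}$ is produced by a measurement on a fixed purification of $\sigma$ \cite{HJW}.

For each fixed $\mathbf r'$, these measurements and any rule for guessing $\mathbf b$ from $(D,\mathbf c,q)$ form a strategy for the repeated game. Hence $(d,\mathbf b)$ can be guessed from $(D,\mathbf c,q)$ with probability at most $2^{-3k}$. The maps $(d,\mathbf b)\mapsto d\oplus h(\mathbf b)$ form a two-universal family. By (E1), replacing the last $k$ bits of $f$ by fresh uniform bits changes the acceptance probability by at most $2^{-k}\le2^{-t}$.

After this replacement the seed and the output are independent of $D$. By (\ref{flat}), each output has probability at most $2\cdot2^{-N}$ given the seed. A $2^t$-sparse test then accepts with probability at most $2\cdot2^{-t}$, for a total of $3\cdot2^{-t}$. \hfill\IEEEQED

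\section{Proof of Theorem \ref{thPos}}\label{appPos}
\emph{Part (a).} The rate $C_n$ is achievable with ordinary output feedback \cite{Kramer}. For the converse, there is a PMF $q(y^n)$ such that every causally conditioned $r$ satisfies
\begin{align}
\sum_{x^n,y^n}r(x^n\|y^{n-1})\,p(y^n\|x^n)\log\frac{p(y^n\|x^n)}{q(y^n)}\le nC_n.\label{dual}
\end{align}
This is the bound $I_U$ of \cite[Thm.~2]{NP}. It also follows from the minimax theorem, since the sum is affine in $r$ and convex in $q$, and its minimum over $q$ is the directed information.

Consider a code with quantum feedback over $j$ blocks. Write $x,y$ for the whole sequences, and $p,q$ for the products over blocks. We may let the receiver keep a copy of $y$. Run the terminals with message $\mu$ and with the outputs forced to be $y$. Let $\tau_\mu(x,y)$ be the receiver's subnormalized final state on the event that the inputs are $x$. Then $r_\mu=\Tr\tau_\mu(x,y)$ is a causally conditioned PMF. Moreover, $\tau(y)=\sum_x\tau_\mu(x,y)$ does not depend on $\mu$, because in this experiment nothing travels from the sender to the receiver.

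The actual final state given $\mu$ is $\bigoplus_y\sum_xp(y\|x)\tau_\mu(x,y)$. Comparing it with $\bigoplus_yq(y)\tau(y)$ and using joint convexity of relative entropy,
\[
I(M;B)\le\E_\mu\sum_{x,y}D\big(p(y\|x)\tau_\mu(x,y)\,\big\|\,q(y)\tau_\mu(x,y)\big)
=\E_\mu\sum_{x,y}r_\mu\,p(y\|x)\log\frac{p(y\|x)}{q(y)} .
\]
The logarithm is a sum over blocks. Applying (\ref{dual}) to each block, conditionally on the earlier ones, gives $I(M;B)\le jnC_n$.

\emph{Part (b).} Consider any protocol over $j$ blocks, with any distribution on a finite set of messages. Independent runs of it form a memoryless channel from the message to the receiver's final state. By the Holevo-Schumacher-Westmoreland theorem \cite{Holevo,SW}, the rate $I(M;B)/(jn)$ is achievable. By Fano's inequality, $C$ is the supremum of these rates. For fixed dimensions, $I(M;B)$ is continuous in the protocol, and protocols with algebraic matrix entries are dense. Enumerate these protocols, compute their rates from below with increasing accuracy, and output the running maximum. \hfill\IEEEQED

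\end{document}
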